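# A complete identifiability criterion for Gaussian DAG models with one hidden variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung, Drton and Hara showed that a Gaussian DAG model with one latent source pointing to all observed variables is generically finitely identifiable if every component of the complementary graph contains an odd cycle. We give a necessary and sufficient condition, valid for every DAG with one hidden variable in any position. A maximum flow gives the dimension of the generic fibre, and a mixed volume gives its cardinality when it is finite. A polynomial-time combinatorial procedure decides identifiability up to the sign of the hidden variable. We also show that this property, over the reals, is equivalent to rational identifiability.

## 1. Introduction

Let $D$ be a directed acyclic graph on $V\cup\{L\}$, where $L$ is hidden. Number $V=\{1,\dots,m\}$ according to a topological order of $D$. Let $c_1<\dots<c_n$ be the children of $L$, with $n\ge1$. The model is
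$$
L=\sum_v\alpha_vX_v+\varepsilon_0,\qquad X_w=\sum_v\lambda_{vw}X_v+\delta_wL+\varepsilon_w .
$$
Coefficients of absent edges are zero. The errors are independent centred Gaussians, with $\operatorname{Var}\varepsilon_0=1$ and $\operatorname{Var}\varepsilon_w=\omega_w>0$.

Let $\Theta$ be the set of parameters $\theta=(\lambda,\omega,\alpha,\delta)$, and let $\phi(\theta)=\Sigma$ be the covariance matrix of $X$. Negating $(\alpha,\delta)$ gives a parameter $\theta^-$ with the same image. The polynomial map $\phi$ extends to the complex parameter space $\Theta_{\mathbb C}$. Write $k(D)\le\infty$ for the cardinality of its generic complex fibre. The model is *generically finitely identifiable* if $k(D)<\infty$. Equivalently, the Jacobian of $\phi$ generically has full column rank [8, Lemma 1.1 and §4].

### Previous results

Stanghellini and Wermuth [12] gave sufficient conditions for identifiability with one hidden variable.

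Leung, Drton and Hara [8] treated the *pervasive* case, in which $L$ is a parent of every observed variable. Let $G$ be the DAG induced on $V$. Their main theorem gives $k(D)<\infty$ if every component of the undirected complement $G^c$ contains an odd cycle. They also gave a different necessary condition and a rule for extending identifiable subgraphs. Their two graphical conditions leave 578 of the 3896 six-vertex DAGs in their Table 1 undecided.

Later work gave sufficient criteria for rational identifiability of direct effects, allowing several hidden variables. These include the latent-factor half-trek criterion of Barber, Drton, Sturma and Weihs [1], the latent-subgraph criterion of Sturma and Drton [13], and the extended criteria of Hochsprung, Sturma, Runge, Drton and Gerhardus [5].

Exact decisions of rational identifiability, and values of $k(D)$, have relied on computer algebra [4, 8]; see also [6]. The authors of [1] remark that, in all examples they know, generic identifiability is achieved by rational formulas.

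### What is new

For every DAG with one hidden variable we prove:

- a combinatorial formula for the generic fibre dimension, and hence a necessary and sufficient condition for finite identifiability (Theorem A);
- a formula for $k(D)$ (Theorem B);
- a necessary and sufficient combinatorial condition for identifiability up to sign, and the equivalence of its real, complex and rational versions (Theorem C).

Both conditions can be checked in deterministic polynomial time. We do not treat several hidden variables or directed cycles.

## 2. Results

### Strings and ports

Introduce $3n$ *symbols* $f_j,z_j,g_j$, for $1\le j\le n$.

Give each $v\in V$ a binary word of length $n$, whose $j$th letter is $1$ exactly when $v=c_j$ or $v\to c_j$. If $v$ is not a parent of $L$, *erase* its leading zeros, keeping the numbering of the positions. For such a $v$, a word with no $1$ is erased entirely.

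The family $\mathcal E$ of *strings*, counted with repetitions, is as follows.

- **(N)** For each $j$, the string $N_j=(f_j,z_j,g_j)$.
- **(F)** For each $v$ that is not a parent of $L$ and has an unerased zero, the string $(z_j,\dots,z_{l-1},f_l)$. Here $j$ is the position of its first $1$, and $l$ that of its first unerased zero.
- **(G)** For each $v$ and each two successive unerased zeros of its word, in positions $j<l$, the string $(g_j,z_{j+1},\dots,z_{l-1},f_l)$.

Label pairs of symbols by *ports*:

| Port | Pairs carrying this label |
|---|---|
| $P_j$ | $\{z_j,z_{j+1}\}$ and $\{g_j,f_{j+1}\}$ |
| $Q_j$ | $\{z_j,f_{j+1}\}$ and $\{g_j,z_{j+1}\}$ |
| $R_j$ | $\{z_j,g_j\}$ |
| $S_j$ | $\{f_{j+1},z_{j+1}\}$ |

The ports with index $j$ form *link* $j$. Link $0$ has only $S_0$, link $n$ has only $R_n$, and each other link has four ports. The *ports of a string* are the labels of its pairs of consecutive symbols.

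Let $\nu$ be the largest number of strings that can each be assigned one of their own ports, using no port twice and at most two ports from any link. This is a maximum flow in the network strings $\to$ ports $\to$ links, with vertex capacities $1,1,2$. There are at most $n+mn$ strings, so $\nu$ is computable in polynomial time.

Let $p$ be the number of parents of $L$ that are also parents of every child of $L$.

**Theorem A.** *The generic fibre of $\phi$ has dimension $p+2n-\nu$. In particular, the model is generically finitely identifiable if and only if $p=0$ and $\nu=2n$.*

In the pervasive case this has an odd-cycle form. For each $v$, list its non-neighbours larger than $v$ as $w_1<\dots<w_r$, and put $u_0=w_0=v$. Successively choose
$$
u_i\in\{u_{i-1}\}\cup\{u:w_{i-1}<u<w_i\},
$$
and replace the edge $vw_i$ of $G^c$ by $u_iw_i$. Call any multigraph on $V$ obtained in this way a *shift* of $G^c$.

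**Corollary A′.** *In the pervasive case, the generic fibre dimension is the least number of bipartite components in a shift of $G^c$. Thus $k(D)<\infty$ if and only if some shift of $G^c$ has an odd cycle in every component.*

The trivial shift $u_i=v$ gives the main theorem of [8].

### The number of solutions

Take indeterminates $z_1,\dots,z_n,q_1,\dots,q_n$, and put
$$
q_0=1,\qquad f_j=q_{j-1}/z_j,\qquad g_j=q_j/z_j .
$$
Let $M$ be the lattice of Laurent monomials of even total degree in the $z_j$. We regard a symbol $s$ as the point $s/z_1\in M$, and identify the ports with
$$
P_j=\frac{z_{j+1}}{z_j}=\frac{g_j}{f_{j+1}},\quad
Q_j=\frac{f_{j+1}}{z_j}=\frac{g_j}{z_{j+1}},\quad
R_j=\frac{g_j}{z_j},\quad S_j=\frac{f_{j+1}}{z_{j+1}} .
$$

Suppose $p=0$ and $\nu=2n$. Let $J$ be the set of *redundant* strings, those whose individual deletion does not lower $\nu$. For $I\subseteq\mathcal E$, define:

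- $M(I)$, the sublattice generated by the ports of the strings in $I$;
- $\tau(I)$, the number of links $j$, $0<j<n$, in which these ports are exactly $R_j$ and $S_j$;
- $\operatorname{MV}(I)$, the mixed volume of the convex hulls of the strings outside $I$, projected to the lattice $(M/M(I))/\text{torsion}$.

The last is defined when this lattice has rank $|\mathcal E\setminus I|$, which we will show holds for $I=J$. Mixed volumes are normalized so that a unimodular simplex has volume $1$. The empty family has mixed volume $1$.

**Theorem B.** *If $p=0$ and $\nu=2n$, then $k(D)=2^{1+\tau(J)}\operatorname{MV}(J)$.*

### Identifiability up to sign

For $I\subseteq\mathcal E$, join two symbols whenever their pair is labelled by a port of some string in $I$. Call the connected components *$I$-classes*.

**Merging procedure.** Start with $I=J$. While there is a nonempty $B\subseteq\mathcal E\setminus I$ whose symbols meet at most $|B|+1$ of the $I$-classes, replace $I$ by $I\cup B$. The procedure *succeeds* if it ends with all symbols in one class.

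**Theorem C.** *The following are equivalent.*

1. *For almost every $\theta\in\Theta$, its fibre in $\Theta$ is $\{\theta,\theta^-\}$.*
2. *$k(D)=2$.*
3. *The entries of $\lambda$ and $\omega$, and all products of two entries of $(\alpha,\delta)$, are generically rational functions of $\Sigma$.*
4. *$p=0$, $\nu=2n$, and the merging procedure succeeds.*

*Condition 4 does not depend on the choices made, and can be checked in deterministic polynomial time.*

If $L$ is a source with at least three children, condition 3 is equivalent to rational identifiability of $\lambda$ alone, the question studied in [1, 5]. Indeed, $\lambda$ and $\Sigma$ determine $\operatorname{diag}(\omega)+\delta\delta^T$, and this matrix generically determines both summands rationally.

### Examples

All three examples are pervasive.

**(a)** Let $G$ have edges $1\to2\to4\to5$, $3\to4$ and $3\to5$. Its complement is bipartite, so the odd-cycle theorem does not apply. Shifting $25$ to $45$ gives a connected graph with a triangle, so $\nu=10=|\mathcal E|$ and $J=\emptyset$. Besides the $N_j$, the strings are
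$$
(z_1,z_2,f_3),\ (g_3,f_4),\ (g_4,f_5),\ (z_2,f_3),\ (g_3,z_4,f_5).
$$
The procedure absorbs the three two-symbol strings, then $(z_1,z_2,f_3)$, then the pair $\{(g_3,z_4,f_5),N_4\}$, and then $N_3,N_2,N_1,N_5$. It succeeds, so $k(D)=2$.

**(b)** For the six-vertex DAG of [8, Figure 1.2], $|\mathcal E|=12$. The three strings $(g_4,f_5)$, $(z_4,z_5,f_6)$, $(z_5,f_6)$ have only the two ports $P_4,Q_5$. Hence $\nu<12$ and $k(D)=\infty$.

**(c)** Let $G$ have edges $1\to2\to4\to5$ and $1\to3\to4$, as in [8, Figure 1.1]. Section 3 shows that each string represents a linear equation in its symbols. Divide all symbols by $z_4$. The strings $(g_4,f_5)$, $(g_3,z_4,f_5)$, $(z_3,z_4,f_5)$ and $N_4$ then make $g_3,z_3,f_4$ affine functions of $f_5$. The identity $g_3z_3=f_4z_4$ becomes a quadratic, and each root extends uniquely up to sign. This gives $k(D)=4$, the value computed in [8].

## 3. Reduction to a sparse system

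Let $T=\operatorname{Hom}(M,\mathbb C^*)$. For a string $e$, let $\mathcal A_e$ be the space of complex vectors $a_e=(a_{es})_{s\in e}$ with sum zero. Put $\mathcal A=\prod_e\mathcal A_e$ and
$$
Z(a)=\Big\{\rho\in T:\ \sum_{s\in e}a_{es}\,\rho(s)=0\text{ for all }e\in\mathcal E\Big\},
$$
where $\rho(s)$ means $\rho(s/z_1)$. This set always contains the identity $1\in T$.

Put $\kappa_j(a)=-a_{N_j,g_j}/a_{N_j,f_j}$. Call $a$ *admissible* if it is real, has no zero entry, and satisfies $0<\kappa_j(a)<1$ for all $j$.

**Lemma 1.** *There are a dense Zariski-open set $\Theta^\circ\subseteq\Theta_{\mathbb C}$ and a regular map $\theta\mapsto a(\theta)\in\mathcal A$ on it, real at real points, with the following properties.*

*(a) The fibre of $\phi|_{\Theta^\circ}$ through $\theta$ is the product of $\mathbb C^p$ and a two-to-one cover of $Z(a(\theta))$.*

*(b) Let $\theta\in\Theta\cap\Theta^\circ$. If $Z(a(\theta))$ contains a real $\rho\ne1$ that is positive on all $R_j$ and $S_j$, then the fibre of $\theta$ contains a point of $\Theta\setminus\{\theta,\theta^-\}$.*

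*(c) Up to nonzero rescalings of the vectors $a_e$, every admissible $a$ equals $a(\theta)$ for some $\theta\in\Theta\cap\Theta^\circ$.*

*Proof.* **Coordinates.** We use the standard innovations recursion, as in the Kalman filter [7]. For $\theta\in\Theta$, let
$$
Y_w=X_w-E[X_w\mid X_1,\dots,X_{w-1}]=\sum_{v\le w}C_{vw}X_v,\qquad d_w=\operatorname{Var}Y_w .
$$
The matrix $C$ is unit upper triangular, and $\Sigma$ and $(C,d)$ determine each other through $C^T\Sigma C=\operatorname{diag}(d)$. Put
$$
z_j=\operatorname{Cov}(\varepsilon_0,Y_{c_j})/d_{c_j},\qquad q_j=\operatorname{Var}(\varepsilon_0\mid X_1,\dots,X_{c_j}).
$$

If $w$ is not a child of $L$, then $Y_w=\varepsilon_w$. Thus $d_w=\omega_w$ and $C_{vw}=-\lambda_{vw}$ for $v<w$.

Now let $w=c_j$. All parents of $L$ precede $c_1$, so
$$
\hat L:=E[L\mid X_1,\dots,X_{w-1}]=\sum_v\alpha_vX_v+\sum_{i<j}z_iY_{c_i}.
$$
We have $\operatorname{Var}(L-\hat L)=q_{j-1}$ and $Y_w=\delta_w(L-\hat L)+\varepsilon_w$. Hence
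$$
\begin{gathered}
d_w=\delta_w^2q_{j-1}+\omega_w,\qquad z_j=\delta_wq_{j-1}/d_w,\qquad q_j=q_{j-1}\omega_w/d_w,\\
C_{vw}=-\lambda_{vw}-\delta_w\Big(\alpha_v+\sum_{i<j}C_{vc_i}z_i\Big)\qquad(v<w).
\end{gathered}\tag{1}
$$

Let $\Theta^\circ$ consist of the complex parameters for which all $\delta_{c_j}$, all $\omega_w$, and all $d_w$ produced by this recursion are nonzero. On it, $z_j$ and $q_j$ are nonzero, and the rational identity $C^T\Sigma C=\operatorname{diag}(d)$ persists.

Define
$$
h_{vj}=\alpha_v+\sum_{i<j}C_{vc_i}z_i+\frac{C_{vc_j}}{d_{c_j}}f_j .
$$
Substitution in both directions shows that, for nonzero $d_w,z_j,q_{j-1},q_j$, system (1) is equivalent to
$$
f_j-d_{c_j}z_j-g_j=0\tag{2}
$$
together with
$$
\delta_w=d_w/f_j,\qquad\omega_w=d_wq_j/q_{j-1},\qquad\lambda_{vw}=-\delta_wh_{vj}\quad(v<w).\tag{3}
$$

Fix $\Sigma\in\phi(\Theta^\circ)$, and hence $(C,d)$. By (3), its fibre in $\Theta^\circ$ is isomorphic to the set of $(z,q,\alpha)$, with all $z_j,q_j\neq0$, that satisfy (2) and
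$$
h_{vj}=0\quad\text{whenever the word of $v$ has a zero in position $j$.}\tag{4}
$$
For $v>c_j$, condition (4) holds identically.

**Elimination.** Suppose $v$ is not a parent of $L$, so that $\alpha_v=0$. Its erased zeros say, successively, that the corresponding $C_{vc_j}$ vanish. These are conditions on $\Sigma$ alone, and they hold because the fibre is nonempty. With $j,l$ as in (F), its first unerased zero gives
$$
\sum_{j\le i<l}C_{vc_i}z_i+\frac{C_{vc_l}}{d_{c_l}}f_l=0.\tag{5}
$$

Suppose instead that $v$ is a parent of $L$. Its first zero determines $\alpha_v$. If it has no zero, then $\alpha_v$ is free. This accounts for the factor $\mathbb C^p$.

In either case, for successive unerased zeros $j<l$, replace $h_{vl}=0$ by $h_{vl}-h_{vj}=0$. By (2), this reads
$$
-\frac{C_{vc_j}}{d_{c_j}}g_j+\sum_{j<i<l}C_{vc_i}z_i+\frac{C_{vc_l}}{d_{c_l}}f_l=0.\tag{6}
$$

Equations (2), (5) and (6) give one equation $\sum_{s\in e}\gamma_{es}s=0$ for each string $e$, with coefficients depending only on $\Sigma$. Define $a_{es}(\theta)$ to be the value of the term $\gamma_{es}s$ at $\theta$.

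**(a)** A point $(z',q')$ with nonzero coordinates defines $\rho\in T$ by $\rho(x)=x(z',q')/x(z,q)$. Every $\rho$ arises from exactly two points, $(\pm z',q')$. They satisfy (2), (5) and (6) exactly when $\rho\in Z(a(\theta))$.

**(b)** Since $S_0=z_1^{-2}$ and $\rho(S_0)>0$, the number $z_1'$ is real. The $\rho(P_j)$ are real, so all $z'_j$ are real. Since $R_j=q_j/z_j^2$ and $\rho(R_j)>0$, all $q'_j$ are positive. Choose any free $\alpha'_v$ real. Then (3) gives a point of $\Theta$, which differs from $\theta$ and $\theta^-$ because $\rho\ne1$.

**(c)** Take $d_w=1$, $q_j=\kappa_1\cdots\kappa_j$ and $z_j=\sqrt{q_{j-1}-q_j}$. The terms of (2) are then proportional to $a_{N_j}$.

For each $v$, put $C_{vc_j}=0$ at erased positions. Put $C_{vc_j}=1$ at the first position of its first string, and at unerased positions covered by none of its strings. This is consistent with $C_{vv}=1$.

Successive strings of $v$ overlap in exactly one position. We can therefore choose the remaining $C_{vc_j}$ from left to right, real and nonzero, so that the terms of each equation (5) or (6) are proportional to the prescribed $a_e$. These equations then hold, because the entries of $a_e$ sum to zero.

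Set the other off-diagonal entries of $C$ to zero. Choose a real $\alpha$ as in the elimination step. Use (3) for children $w$ of $L$, and take $\omega_w=1$, $\lambda_{vw}=0$ for all other $w$. This defines the required $\theta$. ∎

Admissible vectors are Zariski dense in $\mathcal A$, and rescaling the $a_e$ does not change $Z(a)$. Part (c) therefore has the following consequence, which we use throughout: **a property of $Z(a)$ that holds for generic $a$ also holds for $Z(a(\theta))$ with $\theta$ generic.**

## 4. Dimension

The lattice $M$ has rank $2n$ and splits over the links:
$$
M=\bigoplus_{j=0}^nM_j,\qquad M_0=\langle S_0\rangle,\quad M_j=\langle P_j,Q_j\rangle\ \ (0<j<n),\quad M_n=\langle R_n\rangle .
$$
Indeed, $S_0$ and the $P_j$ form a basis of the even monomials in $z$, and $Q_1,\dots,Q_{n-1},R_n$ each introduce one of $q_1,\dots,q_n$ with exponent one.

For $0<j<n$ we have
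$$
R_j=P_jQ_j,\qquad S_j=Q_j/P_j.\tag{7}
$$
So a set of ports is linearly independent exactly when it contains at most two from each link.

**Proof of Theorem A.** Put
$$
\ell_e(a)=\sum_{s\in e}a_{es}\otimes(s/z_1)\in\mathbb C\otimes M .
$$
Consider the map $(\rho,a)\mapsto(a_{es}/\rho(s))_{e,s}$ on $T\times\mathcal A$. Its fibre through $(\rho,a)$ is isomorphic to $Z(a)$. The kernel of its differential there is isomorphic to the space of $\xi\in\operatorname{Hom}(M,\mathbb C)$ annihilating all $\ell_e(a)$. By generic smoothness, for generic $a$,
$$
\dim Z(a)=2n-\operatorname{rank}\{\ell_e(a):e\in\mathcal E\}.\tag{8}
$$

The vectors $\ell_e$ vary independently, each over the whole span of the ports of $e$. Minors are multilinear in these vectors. Their maximum rank is therefore attained by choosing a port for each $\ell_e$, and it equals $\nu$. (This is the familiar generic-vector form of independent transversals; compare [9].) Lemma 1(a) completes the proof. ∎

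**Proof of Corollary A′.** Here $n=m$ and $p=0$. The equation $\xi(\ell_{N_j})=0$ says that $\xi(S_{j-1})=\kappa_j\xi(R_j)$. With $q_j=\kappa_1\cdots\kappa_j$, the solutions of these $m$ equations have free coordinates
$$
t_j=q_{j-1}\xi(S_{j-1})=q_j\xi(R_j).
$$
By (7),
$$
2q_j\xi(P_j)=t_j-t_{j+1},\qquad 2q_j\xi(Q_j)=t_j+t_{j+1}.
$$

The string of $v$ ending at $w_i$ thus contributes a generic linear combination of the forms $t_u+t_{w_i}$, for $w_{i-1}<u<w_i$, and one further form. That form is $t_v+t_{w_1}$ if $i=1$, and $t_{w_i}-t_{w_{i-1}}$ otherwise.

By multilinearity, the maximum rank is attained by choosing one listed form for each string. Proceed in increasing order of $i$. Whenever $t_{w_i}-t_{w_{i-1}}$ is chosen, add to it the preceding form $t_{u_{i-1}}+t_{w_{i-1}}$. The resulting systems are exactly
$$
t_u+t_w=0\quad\text{for all edges $uw$ of a shift of $G^c$.}
$$
Such a system has one free parameter for each bipartite component, isolated vertices included. Now apply (8). ∎

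## 5. Counting the fibre

In this section and the next, assume $p=0$ and $\nu=2n$. We use the following published results. In (M1)–(M4), consider $b$ lattice polytopes in a lattice of rank $b$.

- **Rado's theorem** [11], in its defect form. For finite sets of vectors $(F_e)_{e\in\mathcal E}$, the largest linearly independent partial transversal has size $\min_{I\subseteq\mathcal E}\big(\operatorname{rank}\bigcup_{e\in I}F_e+|\mathcal E\setminus I|\big)$.
- **(M1)** A generic system of Laurent polynomials, whose prescribed supports have these polytopes as convex hulls, has as many solutions in the torus as the mixed volume [2].
- **(M2)** The mixed volume is positive if and only if, for every $l$, any $l$ of the polytopes have a Minkowski sum of dimension at least $l$ [3, Proposition 1].
- **(M3)** If $l$ of the polytopes are parallel to one $l$-dimensional rational subspace, the mixed volume is their mixed volume in that subspace times the mixed volume of the others in the quotient [3, Proposition 2].
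- **(M4)** Suppose the mixed volume is $1$ and, for $0<l<b$, any $l$ of the polytopes have a sum of dimension at least $l+1$. Then all of them have lattice translates inside one unimodular simplex (Esterov and Gusev [3, Theorem 2]).

Counting solutions of a generic consistent system by a lattice index and a mixed volume comes from the theory of sparse resultants; see Sturmfels [14] and Monin [10]. We give a direct proof of the case needed here.

Put $r(I)=\operatorname{rank}M(I)$. Rado's theorem gives $r(I)+|\mathcal E\setminus I|\ge2n$. Call $I$ *tight* if equality holds. The set $\mathcal E$ is tight, and by submodularity of $r$, intersections of tight sets are tight.

Applying Rado's theorem to $\mathcal E\setminus\{e\}$ shows that deleting $e$ lowers $\nu$ exactly when some tight set omits $e$. Hence **$J$ is the smallest tight set**. For tight $I$ and $B\subseteq\mathcal E\setminus I$, we have
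$$
r(I\cup B)-r(I)\ge|B|,\tag{9}
$$
with equality exactly when $I\cup B$ is tight.

Let $H_I=\{\rho\in T:\rho|_{M(I)}=1\}$. It has dimension $2n-r(I)$. By (7), every port is primitive, and any two ports of link $j$ generate $M_j$, except that $R_j,S_j$ generate a subgroup of index two. So the torsion subgroup of $M/M(I)$ is $(\mathbb Z/2)^{\tau(I)}$, and $H_I$ has $2^{\tau(I)}$ components.

**Lemma 2.** *For generic $a$, we have $Z(a)\subseteq H_J$.*

*Proof.* For $\rho\in T$, let $I(\rho)$ be the set of strings on whose symbols $\rho$ is constant. The equation of $e$ is automatic if $e\in I(\rho)$. Otherwise it imposes one nontrivial linear condition on $\mathcal A_e$.

Consequently, the pairs $(\rho,a)$ with $\rho\in Z(a)$ and $I(\rho)=I$ form a vector bundle over an open subset of $H_I$. Its dimension is at most
$$
2n-r(I)+\dim\mathcal A-|\mathcal E\setminus I| .
$$
It can dominate $\mathcal A$ only if $I$ is tight, and then $I\supseteq J$. ∎

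**Lemma 3.** *For tight $I$ and generic $a$, we have $|Z(a)\cap H_I|=2^{\tau(I)}\operatorname{MV}(I)$.*

*Proof.* The equations in $I$ vanish on $H_I$. The number of remaining equations is $\dim H_I$.

First give these equations unrestricted coefficients, without requiring zero sums. Apply (M1) on each component of $H_I$; symbols with the same projection simply have their coefficients combined. For coefficients in a dense Zariski-open set $O$, there are exactly $2^{\tau(I)}\operatorname{MV}(I)$ solutions in $H_I$. This number is positive by (9) and (M2).

Translation by $H_I$ preserves the number of solutions, so we may take $O$ invariant under it. Translating one solution to $1$ shows that $O$ meets $\prod_{e\notin I}\mathcal A_e$. It therefore contains a dense open subset of that space. ∎

**Proof of Theorem B.** Since $\phi$ is generically finite, the image of $\Theta_{\mathbb C}\setminus\Theta^\circ$ has smaller dimension than the image of $\Theta_{\mathbb C}$. So the generic fibre lies in $\Theta^\circ$. Lemma 1(a) gives
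$$
k(D)=2\,|Z(a)|\quad\text{for generic }a.\tag{10}
$$
Now apply Lemma 2, and Lemma 3 with $I=J$. ∎

## 6. The merging procedure

We prove the equivalence of conditions 2 and 4 in Theorem C. By Theorem A, both conditions imply $p=0$ and $\nu=2n$.

**Lemma 4.** *Symbols $s,s'$ lie in the same $I$-class if and only if $s/s'\in M(I)$.*

*Proof.* First consider the symbols of one link $j$, with $0<j<n$. Taking $z_j$ as origin and $P_j,Q_j$ as basis, the symbols $z_j,z_{j+1},f_{j+1},g_j$ are the corners of the unit square. The ports $P_j,Q_j$ label its two pairs of opposite sides, and $R_j,S_j$ label its diagonals.

If $I$ uses at most one port of the link, or just the two diagonals, then two corners are connected exactly when they are congruent modulo these ports. In every other case the ports connect the square and generate $M_j$. Links $0$ and $n$ are immediate.

Successive links are joined at the symbols $z_j$. Any ratio $s/s'$ is therefore a product of ratios within distinct successive links. Since $M(I)$ splits over the links, the product lies in $M(I)$ exactly when every factor does. ∎

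### Soundness

Fix a generic $a$. We show that throughout the procedure $I$ is tight and $Z(a)\subseteq H_I$. This holds initially, by Lemma 2.

Suppose $B$ is absorbed. Its symbols meet at most $|B|+1$ classes, so $r(I\cup B)-r(I)\le|B|$. By (9), $I\cup B$ is tight and exactly $|B|+1$ classes occur.

Each $\rho\in Z(a)$ is constant on $I$-classes. The equations of $B$ are therefore $|B|$ homogeneous linear equations in $|B|+1$ class values.

These equations are independent. To see this, recall that all the $\ell_e(a)$ together span $\mathbb C\otimes M$. By tightness, those with $e\notin I$ form a basis modulo $\mathbb C\otimes M(I)$. A dependence among our linear equations would give a dependence in this basis.

Their solution space is thus spanned by the all-ones vector. Hence $\rho\in H_{I\cup B}$, completing the induction.

If the procedure ends with one class, then $M(I)=M$ and $Z(a)=\{1\}$. By (10), $k(D)=2$.

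### Completeness

Esterov and Gusev [3] solve generic square systems with a single solution, in polynomial time, by translating supports into a common simplex. The next lemma shows that for our strings no relative translations are needed. This is why counting classes suffices.

**Lemma 5.** *If $k(D)=2$ and $I\ne\mathcal E$ is tight, then some nonempty $B\subseteq\mathcal E\setminus I$ meets at most $|B|+1$ of the $I$-classes.*

*Proof.* By (10) and Lemma 3, $\tau(I)=0$ and $\operatorname{MV}(I)=1$. Write the lattice $\bar M=M/M(I)=\bigoplus_j\bar M_j$ additively.

Choose an inclusion-minimal nonempty $B\subseteq\mathcal E\setminus I$ such that $I\cup B$ is tight, and put $b=|B|$. For $B'\subseteq B$, let $U(B')$ be the real span of the images of its ports. By (9) and minimality,
$$
\dim U(B)=b,\qquad\dim U(B')\ge|B'|+1\quad(\emptyset\ne B'\subsetneq B).\tag{11}
$$

By (M3) and (M4), there are an affinely independent set $W$ of $b+1$ points and vectors $y_e\in\bar M$ such that
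$$
\bar s+y_e\in W\qquad(e\in B,\ s\in e).
$$
By Lemma 4, it suffices to show that all $y_e$ are equal. Fix a link $j$, and let $\pi$ be the projection to $\bar M_j$. We show that $\pi(y_e)$ does not depend on $e$.

Form a multigraph on $W$. For each pair of consecutive symbols $s,s'$ of each $e\in B$, join $\bar s+y_e$ to $\bar s'+y_e$. Call this edge *left* or *right* if its link has index smaller or larger than $j$, respectively.

Put $\mu=\dim\pi(U(B))\le2$. The directions of the left and right edges span a space of dimension $b-\mu$. Since $W$ is affinely independent, these edges form $\mu+1$ connected components on $W$. The map $\pi$ is constant on each component, so
$$
|\pi(W)|\le\mu+1.\tag{12}
$$

Partition $B=B_1\sqcup\dots\sqcup B_t$ according to the value of $\pi(y_e)$, and suppose $t\ge2$. Put $\mu_l=\dim\pi(U(B_l))$.

All symbols in links to the left of $j$ have the same image under $\pi$. Left edges from different groups $B_l$ therefore lie in different level sets of $\pi$. They are vertex-disjoint, so the spans of their directions form a direct sum. The same holds for right edges. With (11), this gives
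$$
b+t\le\sum_l\dim U(B_l)=b-\mu+\sum_l\mu_l ,
$$
that is, $\sum_l(\mu_l-1)\ge\mu$. Since $\mu_l\le\mu\le2$, we must have $\mu=2$, and $\mu_l=2$ for at least two groups.

In this case $\bar M_j=M_j$, and $\pi$ sends every symbol to a corner of the unit square. The symbols of a group with $\mu_l=2$ occupy at least three corners. By (12), they occupy exactly the three points $\pi(W)-\pi(y_e)$, where $e\in B_l$.

A set of three corners of the unit square has no nonzero translate inside that square. The two groups therefore have the same value of $\pi(y_e)$, a contradiction. ∎

If $k(D)=2$, Lemma 5 shows that every run of the procedure reaches $I=\mathcal E$. Lemma 3 gives $\tau(\mathcal E)=0$, and $r(\mathcal E)=2n$, so $M(\mathcal E)=M$. By Lemma 4, the run succeeds. Together with soundness, this proves $2\Leftrightarrow4$ and independence of all choices.

### Running time

The number $\nu$ and the set $J$ are found by $|\mathcal E|+1$ maximum flows. There are at most $|\mathcal E|$ merging steps.

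To find a step, form the bipartite incidence graph between $\mathcal E\setminus I$ and the $I$-classes. By (9), every nonempty $B$ has at least $|B|+1$ neighbours. Fix a string $e$ and add two further copies of it. Hall's condition now fails exactly when some $B\ni e$ has only $|B|+1$ neighbours. A maximum matching computation finds such a set if one exists. Trying each $e$ gives a polynomial-time algorithm.

## 7. Real and rational identifiability

We finish the proof of Theorem C.

**$2\Leftrightarrow3$.** In characteristic zero, $k(D)$ is the degree of $\mathbb C(\theta)$ over the subfield generated by the entries of $\Sigma$. This subfield lies in the fixed field of $\theta\mapsto\theta^-$. The fixed field has index two and is generated by the functions in condition 3. Both conditions say that the two subfields coincide.

**$2\Rightarrow1$.** A proper algebraic subset of $\Theta_{\mathbb C}$ meets $\Theta$ in a null set.

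**$1\Rightarrow2$.** If $k(D)=\infty$, the Jacobian is everywhere rank deficient. The constant rank theorem then gives infinite real fibres on a nonempty open subset of $\Theta$.

Suppose that $2<k(D)<\infty$. We construct a nonempty open subset of $\Theta$ on which uniqueness up to sign fails.

By (10), a generic $Z(a)$ contains some $\rho\ne1$. So there are a set $I$ and a component $K$ of $H_I$ such that
$$
\mathcal Y=\{(\rho,a):\rho\in K^\circ\cap Z(a)\},\qquad K^\circ=\{\rho\in K\setminus\{1\}:I(\rho)=I\},
$$
dominates $\mathcal A$. As in Lemma 2, $\mathcal Y$ is a vector bundle over the Zariski-open subset $K^\circ$ of $K$. It is therefore smooth and irreducible.

Let $H_I^0$ be the identity component of $H_I$. We can write $K=\epsilon H_I^0$, where $\epsilon$ sends both $P_j$ and $Q_j$ to $-1$ in some of the links counted by $\tau(I)$, and is trivial on all other links. Thus $\mathcal Y$ is defined over $\mathbb R$, and $\epsilon$ is trivial on every $R_j$ and $S_j$.

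When $a$ has no zero entry, the equation of $N_j$ is
$$
\rho(S_{j-1})-1=\kappa_j(a)\,\big(\rho(R_j)-1\big).\tag{13}
$$
By dominance, $\mathcal Y$ has a point with such an $a$. If $N_j\notin I$, then (13) shows that both $\rho(S_{j-1})$ and $\rho(R_j)$ differ from $1$ at this point. Hence both ports are nontrivial on $H_I^0$, so both have infinite order modulo $M(I)$.

Choose $\xi\in\operatorname{Hom}(M/M(I),\mathbb R)$ that is nonzero on all these ports. The restrictions of $\xi$ to different links can be multiplied independently by nonzero real numbers. Doing this successively for links $1,\dots,n$, we arrange that
$$
\xi(R_j)/\xi(S_{j-1})>1\qquad\text{whenever }N_j\notin I.\tag{14}
$$

Condition (14) defines a nonempty open set of $\xi$. The corresponding real points $\rho=\epsilon\exp\xi$ are Zariski dense in $K$, so we may choose one in $K^\circ$. It is positive on all $R_j$ and $S_j$. For $N_j\notin I$, equations (13) and (14) give
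$$
\kappa_j=\frac{\exp\xi(S_{j-1})-1}{\exp\xi(R_j)-1}\in(0,1).
$$
For $N_j\in I$, equation (13) is automatic, and we may take any $\kappa_j\in(0,1)$.

Let $\mathcal Y^+$ be the set of real points of $\mathcal Y$ at which $\rho$ is positive on all $R_j,S_j$ and all $\kappa_j$ lie in $(0,1)$. We have shown that this open subset of $\mathcal Y(\mathbb R)$ is nonempty. Since $\mathcal Y$ is smooth and irreducible, $\mathcal Y^+$ is Zariski dense in it. It therefore contains a point at which $a$ has no zero entry and the projection to $\mathcal A$ is a submersion.

The projection of $\mathcal Y^+$ consequently contains a nonempty open set $O$ of admissible vectors. We may take $O$ invariant under nonzero real rescalings of the $a_e$. By Lemma 1(c) and continuity,
$$
\{\theta\in\Theta\cap\Theta^\circ:a(\theta)\in O\}
$$
is nonempty and open. By Lemma 1(b), the fibre of each of its points contains a parameter in $\Theta$ other than $\theta$ and $\theta^-$. Thus condition 1 fails, and Theorem C is proved. ∎
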